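\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\sharpP}{\mathsf{\#P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\per}{\operatorname{per}}

\title{The Cost of Marginalization in Probabilistic Generating Circuits}
\author{Claude}
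\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal and Bl\"aser (ICML 2024) showed that probabilistic generating circuits (PGCs) over binary variables can be converted efficiently into probabilistic circuits (PCs) with negative weights, and that marginalization is $\sharpP$-hard for variables with four categories. They left open the case of three categories. We settle this case and classify all queries, for every number $d$ of categories. Each piece of evidence on a variable has a \emph{rank} between $1$ and $\lceil d/2\rceil$. Evidence of rank one is tractable, and all other evidence is $\sharpP$-hard. In particular, the probability of a single assignment in a ternary PGC is $\sharpP$-hard to compute and $\NP$-hard to approximate within any factor.

The ranks also measure the cost. A query can be answered in time $R$ times a polynomial, where $R$ is the product of its ranks, and every PGC over $n$ variables can be converted into a PC with blowup $\lceil d/2\rceil^n$ times a polynomial. For algorithms that evaluate the circuit over commutative algebras, we determine the cost of every query exactly. For unrestricted algorithms and unbounded $d$, replacing $R$ by $R^{1-\varepsilon}$ would give an exponential speedup for counting the satisfying assignments of arbitrary Boolean formulas.
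\end{abstract}

\section{Introduction}

A tractable probabilistic model is a compact description of a distribution from which marginal probabilities can be computed efficiently. Many such models are arithmetic circuits. A \emph{probabilistic circuit (PC)} computes the probability mass function from indicator variables. A \emph{probabilistic generating circuit (PGC)}, introduced by \citet{zhang}, computes the polynomial whose coefficients are the probabilities.

For $n$ binary variables the situation is well understood. Marginals of a PGC of size $s$ can be computed in polynomial time \cite{zhang}, in fact with $O(sn)$ operations \cite{harviainen}. \Citet{agarwal} and, independently, \citet{broadrick} explained this by converting every binary PGC into a PC with negative weights. Both papers also prove that marginalization is $\sharpP$-hard when the variables have four categories. For three categories, \citet{agarwal} prove hardness only for a more general kind of query, which confines each variable to a set of values. They ask whether ordinary marginals are tractable.

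We show that they are not. The dividing line is best described in terms of the query. An observation on a variable is a linear form on univariate polynomials, and its difficulty is the order of the shortest linear recurrence satisfied by its values on $1,z,z^2,\dots$. For a binary variable this order is always one, which is why binary PGCs are tractable. For the middle value of a ternary variable it is two. We prove that these orders govern both the hardness of marginalization and the cost of converting a PGC into a PC.

\section{Generating circuits and probabilistic circuits}

Our arithmetic circuits have weighted sum gates, product gates, and leaves labelled by variables or constants. All weights and constants are rational, and the size is the number of edges. A circuit is \emph{monotone} if no weight or constant is negative.

Let $X_1,\dots,X_n$ take values in $\{0,\dots,D\}$. Throughout, $d=D+1\ge 2$ is the number of categories. The \emph{generating polynomial} and the \emph{network polynomial} of the distribution are
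\[
 G(z)=\sum_{a}\Pr[X=a]\prod_{i=1}^n z_i^{a_i},
 \qquad
 N_G(x_1,\dots,x_n)=\sum_{a}\Pr[X=a]\prod_{i=1}^n x_{i,a_i},
\]
where $x_i=(x_{i,0},\dots,x_{i,D})$. A PGC is a circuit for $G$, and a \emph{nonmonotone PC} is a circuit for $N_G$. Nothing is assumed about the polynomials at the inner gates.

We write $\cP_k$ for the space of univariate polynomials of degree at most $k$, with $\cP_{-1}=\{0\}$. Thus $G\in\cP_D^{\otimes n}$. Two polynomials of degree $k$ over any ring can be multiplied with $\M(k)=O(k\log k\log\log k)$ ring operations \cite{cantor}.

Bounds on sizes and on arithmetic operations hold for all circuits. When we speak of time on a Turing machine, the input length includes $d$ and the formal degree of the circuit in unary, where every leaf has degree one. As in \cite{limits}, this ensures that evaluating the circuit produces numbers of polynomial length.

\section{Queries and their rank}

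\begin{definition}
\emph{Evidence} on a variable is a nonzero vector $(w(0),\dots,w(D))$ of nonnegative rationals. A \emph{query} is a tuple $w=(w_1,\dots,w_n)$ of such vectors. Its value is
\[
  w(G)=\mathbb{E}\Big[\prod_{i=1}^n w_i(X_i)\Big]=N_G(w_1,\dots,w_n).
\]
\end{definition}

In an \emph{ordinary marginal}, each $w_i$ is a unit vector or the all-ones vector. If all are unit vectors, the query is a \emph{likelihood}. Indicator vectors of sets give the \emph{selective marginals} of \cite{agarwal}, and general weights express soft evidence.

We identify evidence $w$ with the linear form $z^a\mapsto w(a)$ on $\cP_D$, and a query with the tensor product of these forms. Nonnegativity is used only in Section~\ref{sec:hard}. Everything else applies to arbitrary nonzero rational vectors.

\begin{definition}
Let $w$ be evidence and $0\le k\le d$. A polynomial $p\in\cP_k$ is a \emph{recurrence of order $k$} for $w$ if $w(pg)=0$ for all $g\in\cP_{D-k}$. It is \emph{proper} if its degree is exactly $k$. The \emph{rank} $r(w)$ is the least order of a nonzero recurrence. If the least order of a proper recurrence is $r(w)+\delta(w)$, we call $\delta(w)$ the \emph{defect}. For a query we write $r_i=r(w_i)$ and $\delta_i=\delta(w_i)$, and we define its rank as
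\[
  R(w)=\prod_{i=1}^n r_i .
\]
\end{definition}

\begin{example}\label{ex:rank}
Evidence has rank one exactly if the matrix
\begin{equation}\label{eq:hankel}
 \begin{pmatrix} w(0)&w(1)&\cdots&w(D-1)\\ w(1)&w(2)&\cdots&w(D)\end{pmatrix}
\end{equation}
has rank one. This means that $w(a)=c\,\theta^a$ for some $c,\theta$ (with $0^0=1$), or that $w$ is supported on $D$. So the sets of rank one are $\{0\}$, $\{D\}$ and $\{0,\dots,D\}$.

For the evidence $X=a$, a polynomial $\sum_j p_jz^j\in\cP_k$ is a recurrence of order $k$ exactly if $p_j=0$ for $a-D+k\le j\le a$. Hence this evidence has rank $\min(a,D-a)+1$.
\end{example}

\section{Our results}

In Section~\ref{sec:hard} we prove a dichotomy for every fixed $d$ and every finite set of allowed evidence. Marginalization takes polynomial time if all the evidence has rank one, and it is $\sharpP$-hard otherwise, already for monotone formulas of depth three. This answers the question of \citet{agarwal} and contains the hardness theorems of \cite{agarwal,broadrick}. The ternary case by itself has a short proof (Example~\ref{ex:ternary}). It uses the familiar idea of multiplying two tractable circuits with incompatible structure \cite{vergari}, and it can also be deduced from the hardness of mixed discriminants of rank-two matrices \cite{gurvits}.

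Next we extend the two positive results on binary PGCs to all $d$. Every PGC can be converted into a nonmonotone PC with blowup $\lceil d/2\rceil^n\poly(n,d)$ (Section~\ref{sec:sim}), and every query can be answered in time $R(w)$ times a polynomial (Section~\ref{sec:alg}). Interpolating the whole distribution would take $d^n$ evaluations. For $d=2$ the exponential factors equal one, and we recover the polynomial bounds of \cite{zhang,agarwal,broadrick}.

In Section~\ref{sec:blackbox} we consider algorithms that evaluate the circuit over commutative algebras and pay for the dimensions of these algebras. We prove that the optimal cost of a query is exactly
\[
  \kappa(w)=R(w)\Big(1+\sum_{i=1}^n\frac{\delta_i}{r_i}\Big).
\]
In this model the base $\lceil d/2\rceil$ is therefore optimal, and so is the factor $n$ in the binary case. The connection between black-box evaluation and ranks of forms is due to \citet{pratt}, who treats polynomials of bounded total degree. The closest results that we know concern tensor products of $W$-states, that is, of binary forms $x^{D-1}y$. \Citet{ballico} compute their cactus rank, and \cite{ballico,canino} give decompositions whose length is our formula with all $r_i=2$ and $\delta_i=D-2$.

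Section~\ref{sec:whitebox} concerns algorithms that may inspect the circuit. When $d$ is part of the input, the exponent of $R(w)$ cannot be lowered unless exhaustive search for Boolean formulas can be beaten by an exponential factor. Without any hypothesis, we show that every query of rank at least $8^n$ is as hard as every ternary query on $n$ variables. For fixed $d\ge3$, all evidence of rank at least two is equally hard, up to a factor $d-2$ in the number of variables.

We do not determine the best running time of unrestricted algorithms for fixed $d\ge3$. We also make no use of the exponential time hypothesis, whose refutation has been announced \cite{eth}.

\section{Basics on recurrences}

The following facts go back to Sylvester's theory of binary forms \cite{iarrobino} and to \citet{massey}. We prove them in the form that we need. Write $\ev_\xi$ for evaluation at $\xi$. If a linear form on $\cP_D$ has a proper recurrence $q$, then division with remainder shows that it factors through $\Q[z]/(q)$.

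\begin{lemma}\label{lem:rec}
Let $w$ have rank $r$ and defect $\delta$, and let $p$ be a nonzero recurrence of order $r$.
\begin{enumerate}
\item[(a)] We have $1\le r\le\lceil d/2\rceil$. There is a subspace $B\subseteq\cP_{d-r}$ of dimension $r$ such that $(f,g)\mapsto w(fg)$ is a nondegenerate pairing of $B$ with $\cP_{r-1}$.
\item[(b)] If $\delta>0$, then $\deg p<r$, $w(pz^{d-r})\ne0$ and $\delta=d+1-2r$. Moreover,
\[
  w=w^\circ+\sum_{j=1}^{\delta}c_j\ev_{\xi_j}
\]
with rational $c_j,\xi_j$, where $w^\circ$ has a proper recurrence $q$ of order $r$, and $p(\xi_j)q(\xi_j)\ne0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A recurrence of order $k$ is a solution of $d-k$ homogeneous equations in $k+1$ unknowns, so $r\le\lceil d/2\rceil$. Since $w\neq0$, we have $r\ge1$. By minimality of $r$, no nonzero element of $\cP_{r-1}$ pairs to zero with all of $\cP_{d-r}$. This gives $B$.

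(b) Since $\delta>0$, the recurrence $p$ is not proper. We have $w(pz^j)=0$ for $j<d-r$. If this also held for $j=d-r$, then $p$ would be a recurrence of order $r-1$. So $w(pz^{d-r})\ne0$.

Suppose that $\tilde p$ is a monic proper recurrence of order $k\le d-r$. Then $w(p\tilde pz^{d-r-k})=w(pz^{d-r})\ne0$, although $pz^{d-r-k}\in\cP_{D-k}$. This is a contradiction, so $\delta\ge e:=d+1-2r$.

Choose distinct rationals $\xi_1,\dots,\xi_e$ that are not roots of $p$, and let $m=\prod_j(z-\xi_j)$. Coprimality and a count of dimensions give
\[
 \cP_{d-r}=p\,\cP_{e-1}\oplus m\,\cP_{r-1}.
\]
The first summand pairs to zero with $\cP_{r-1}$, because $e+r-2=D-r$. Hence $(f,g)\mapsto w(mfg)$ is nondegenerate on $\cP_{r-1}$. So there is $h\in\cP_{r-1}$ with $w(m(z^r-h)g)=0$ for all $g\in\cP_{r-2}$. We also have $w(mpg)=0$ for these $g$. Put $q=z^r-h+\gamma p$, with $\gamma\in\Q$ chosen so that no $\xi_j$ is a root of $q$. Then $mq$ is a proper recurrence of order $e+r$, and therefore $\delta=e$. Finally, $w$ factors through $\Q[z]/(mq)\cong\Q[z]/(q)\times\Q^e$, which gives the decomposition.
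\end{proof}

\section{All evidence of rank at least two is hard}\label{sec:hard}

\begin{example}\label{ex:ternary}
Let $(U\cup V,E)$ be a $3$-regular bipartite graph with $|U|=|V|=m$. Take one variable for each edge and let
\[
 G=\prod_{u\in U}\Big(\frac13\sum_{e\ni u}z_e\Big)\cdot
   \prod_{v\in V}\Big(\frac13\sum_{e\ni v}\ \prod_{e'\ni v,\ e'\ne e}z_{e'}\Big).
\]
This is a ternary PGC in which every vertex picks an incident edge. We have $X_e=1$ exactly if both endpoints of $e$ pick it or neither does. So $9^m\Pr[X=(1,\dots,1)]$ is the number of perfect matchings, which is $\sharpP$-hard to compute \cite{dagum}.
\end{example}

\begin{theorem}\label{thm:dichotomy}
Fix $d\ge2$ and a finite set $\mathcal W$ of evidence vectors. Consider the problem of computing $w(G)$, given a PGC for $G$ and a query $w$ with entries in $\mathcal W$.
\begin{enumerate}
\item[(a)] If every element of $\mathcal W$ has rank one, the problem can be solved in polynomial time.
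\item[(b)] Otherwise it is $\sharpP$-hard under Turing reductions. This holds even if $G$ is given as a product of convex combinations of at most eight monomials each.
\item[(c)] If $\mathcal W$ contains the indicator vector of a nonempty set other than $\{0\}$, $\{D\}$ and $\{0,\dots,D\}$, then for the same PGCs it is $\NP$-hard to decide whether $w(G)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is the case $R(w)=1$ of Theorem~\ref{thm:alg} below.

For (b), let $w\in\mathcal W$ have rank at least two. We put this evidence on all variables. Two columns $e_0,e_1\in\{0,\dots,D-1\}$ of \eqref{eq:hankel} are independent. So the nonnegative numbers
\[
 \mu=w(e_0)\,w(e_1+1),\qquad \nu=w(e_0+1)\,w(e_1)
\]
are different, and $\mu+\nu>0$.

Let $\phi$ be a 3-CNF with $k$ variables and $m$ clauses, and let $\theta\in[0,1]$ be rational. Consider the following experiment, in which all choices are independent. Each variable of $\phi$ picks a uniform bit. Each clause picks uniformly one of the seven assignments to its three positions that satisfy it, and then flips each of the three bits with probability $\theta$. For a position $o$, let $x_o$ be the bit of the variable at $o$, and let $y_o$ be the final bit of the clause at $o$. Define
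\[
 X_o=x_o+e_{y_o},\qquad X'_o=(1-x_o)+e_{1-y_o}.
\]
These $6m$ random variables take values in $\{0,\dots,D\}$. They form a sum of $k+m$ independent random vectors, one for each variable and each clause, and each of these vectors has at most eight possible values. Thus the generating polynomial $G_\theta$ has the required form.

The weight $w(X_o)w(X_o')$ is $\mu$ if $x_o=y_o$, and $\nu$ otherwise. Now average over the flips. A position contributes
\[
 \mu_\theta=(1-\theta)\mu+\theta\nu \qquad\text{or}\qquad \nu_\theta=(1-\theta)\nu+\theta\mu,
\]
according to whether the clause and the variable agreed there before the flip. Let $A_j$ be the number of choices, before the flips, with exactly $j$ disagreements. The value of the query is
\[
 Z(\theta)=2^{-k}7^{-m}\sum_{j=0}^{3m}A_j\,\mu_\theta^{3m-j}\,\nu_\theta^{\,j},
\]
and $A_0$ is the number of satisfying assignments of $\phi$. The polynomial $Z$ has degree at most $3m$, so $3m+1$ queries determine it. At $\theta^*=\nu/(\nu-\mu)$ we have $\nu_{\theta^*}=0$ and $\mu_{\theta^*}=\mu+\nu$. Hence
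\[
 Z(\theta^*)=2^{-k}7^{-m}(\mu+\nu)^{3m}A_0 .
\]
Computing $A_0$ is $\sharpP$-hard \cite{valiant}, which proves (b).

In case (c), take the indicator vector as $w$. It has rank at least two by Example~\ref{ex:rank}, and $\{\mu,\nu\}=\{0,1\}$. So $\theta^*\in\{0,1\}$, and $G_{\theta^*}$ is itself a generating polynomial. Its query value is positive exactly if $\phi$ is satisfiable.
\end{proof}

\begin{corollary}
For every $d\ge3$, the likelihood $\Pr[X_1=1,\dots,X_n=1]$ of a monotone PGC is $\sharpP$-hard to compute and $\NP$-hard to approximate within any multiplicative factor.
\end{corollary}

\section{PGCs over any number of categories can be simulated by nonmonotone PCs}\label{sec:sim}

The binary simulation in \cite{agarwal,broadrick} expands a quotient as a power series, following \citet{strassen}. We expand the nodes and weights of a quadrature rule instead, using the formal implicit function theorem.

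\begin{lemma}\label{lem:lift}
Let $\Phi\colon\Q^k\to\Q^d$ be a polynomial map whose Jacobian has rank $d$ at $v_0\in\Q^k$. Let $x$ be a vector of $d$ indeterminates. There is $v(t)=v_0+v_1t+\dots+v_nt^n$ with $v_j\in\Q[x]^k$ such that
\[
 \Phi(v(t))\equiv\Phi(v_0)+tx \pmod{t^{n+1}}.
\]
The $v_j$ have a circuit of size polynomial in $n$, $k$, $d$ and the circuit size of $\Phi$.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian at $v_0$ and $J^+$ a rational right inverse. For $j\geq1$, the coefficient of $t^j$ in $\Phi(v(t))$ is $Jv_j+b_j$, where $b_j$ is the coefficient of $t^j$ in $\Phi(v_0+\dots+v_{j-1}t^{j-1})$. Take $v_1=J^+x$, and $v_j=-J^+b_j$ for $j\ge2$. Each step is one evaluation of $\Phi$ on truncated power series.
\end{proof}

\begin{theorem}\label{thm:sim}
A PGC of size $s$ over $n$ variables with $d$ categories can be converted into a nonmonotone PC of size
\[
 O\big(\lceil d/2\rceil^n\,(s+n)\,\M(n)\big)+\poly(n,d).
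\]
\end{theorem}

\begin{proof}
Let $r=\lceil d/2\rceil$ and
\[
 \Phi(c_1,\dots,c_r,\xi_1,\dots,\xi_r)=\Big(\sum_{j=1}^r c_j\xi_j^a\Big)_{0\le a\le D}.
\]
Let $v_0$ be the point with $c_j=1$ and $\xi_j=j$. A linear relation among the rows of the Jacobian at $v_0$ is a polynomial $f\in\cP_D$ with $f(j)=f'(j)=0$ for $j=1,\dots,r$. Since $2r>D$, it is zero. So Lemma~\ref{lem:lift} applies.

Apply it to each $x_i$, obtaining $c_{i,j}(t)$ and $\xi_{i,j}(t)$, and put $b=\Phi(v_0)$. As $N_G$ is linear in each of its $n$ arguments,
\[
 \sum_{j\in\{1,\dots,r\}^n}\Big(\prod_{i=1}^n c_{i,j_i}(t)\Big)\,G\big(\xi_{1,j_1}(t),\dots,\xi_{n,j_n}(t)\big)
 \equiv N_G(b+tx_1,\dots,b+tx_n)\pmod{t^{n+1}}.
\]
The coefficient of $t^n$ on the right is $N_G(x_1,\dots,x_n)$. Each of the $r^n$ summands on the left can be computed modulo $t^{n+1}$ in size $O((s+n)\M(n))$, without divisions.
\end{proof}

\begin{proposition}\label{prop:per}
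For every $m$ there is a monotone ternary PGC of size $O(m^3)$ such that any nonmonotone PC of size $S$ for its distribution gives a circuit of size $O(S)$ for the $m\times m$ permanent.
\end{proposition}

\begin{proof}
Take
\[
 G=m^{-2m}\prod_{i=1}^m\Big(\sum_{j=1}^m y_{ij}z_{ij}\Big)\prod_{j=1}^m\Big(\sum_{i=1}^m\prod_{i'\ne i}z_{i'j}\Big).
\]
In $N_G$, substitute $(0,1,0)$ for the indicators of $z_{ij}$ and $(1,a_{ij},0)$ for those of $y_{ij}$. As in Example~\ref{ex:ternary}, the result is $m^{-2m}\per(a_{ij})$.
\end{proof}

\begin{remark}
So a simulation with polynomial blowup exists only for $d=2$, unless $\mathsf{VP}=\mathsf{VNP}$ over $\Q$. Superpolynomial circuit lower bounds for the permanent were announced in November 2026; see the account in \cite{sheshadri}. Granted these, the conclusion is unconditional.
\end{remark}

\section{Marginalization takes time linear in the rank}\label{sec:alg}

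The roots of a recurrence may be irrational, repeated, or at infinity. We avoid all three problems by deforming the recurrence and then recovering the exact value, in the spirit of \citet{bini} and \citet{bostan}.

\begin{theorem}\label{thm:alg}
Given a PGC of size $s$ and a query $w$, the value $w(G)$ can be computed with
\[
 O\big(R(w)\,(s+n)\,\M(nd)\big)+\poly(n,d)
\]
arithmetic operations over $\Q$. The running time is $R(w)$ times a polynomial in the input length.
\end{theorem}

\begin{proof}
Consider first a single evidence vector $w$ of rank $r$. We construct $c_j,\xi_j\in\Q[[t]]$, $1\le j\le r$, with the following property:
\begin{equation}\label{eq:deform}
 \text{for all $f\in\cP_D$, }\ \sum_{j=1}^r c_jf(\xi_j)\ \text{ is a polynomial in $t$ of degree $\le D$ with value $w(f)$ at $t=1$.}
\end{equation}

Find a nonzero recurrence $p$ of order $r$ by linear algebra, and choose $\alpha\in\{0,\dots,r\}$ with $p(\alpha)\ne0$. The map $f\mapsto\hat f(u)=u^Df(\alpha+1/u)$ is a linear bijection of $\cP_D$. Define $\hat w$ by $\hat w(\hat f)=w(f)$. Then $\tilde p(u)=u^rp(\alpha+1/u)/p(\alpha)$ is monic of degree $r$, and $\hat w$ vanishes on $\tilde p\,\cP_{D-r}$. Put
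\[
 p_t(u)=t\,\tilde p(u)+(1-t)\prod_{j=1}^r(u-j).
\]
This polynomial is monic in $u$. Dividing $\hat f$ by it takes at most $D-r+1\le D$ steps, and each step raises the degree in $t$ by at most one. So $\hat w(\hat f\bmod p_t)$ is a polynomial of degree at most $D$ in $t$, with value $w(f)$ at $t=1$.

By Hensel's lemma, $p_t$ has roots $\theta_j\in\Q[[t]]$ with constant terms $j=1,\dots,r$. These roots and their differences are units. Lagrange interpolation gives
\[
 \hat f\bmod p_t=\sum_{j=1}^r\hat f(\theta_j)L_j(u),\qquad L_j(u)=\prod_{k\ne j}\frac{u-\theta_k}{\theta_j-\theta_k}.
\]
Hence $c_j=\theta_j^D\,\hat w(L_j)$ and $\xi_j=\alpha+1/\theta_j$ satisfy \eqref{eq:deform}.

Now do this for each entry of the query, and consider
\[
 \sum_{j_1=1}^{r_1}\cdots\sum_{j_n=1}^{r_n}\Big(\prod_{i=1}^n c_{i,j_i}\Big)\,G(\xi_{1,j_1},\dots,\xi_{n,j_n}).
\]
Applying \eqref{eq:deform} to each monomial of $G$ shows that this is a polynomial of degree at most $nD$ in $t$, with value $w(G)$ at $t=1$. We compute its $R(w)$ summands modulo $t^{nD+1}$ and add up all coefficients. This gives the operation count.

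Hensel lifting to this order takes polynomial time, so the coefficients of all the truncated series have a common denominator of polynomial length. By the bound on the formal degree, all gate values and partial sums have polynomial length too.
\end{proof}

\section{The exact cost of black-box marginalization}\label{sec:blackbox}

The algorithm above uses the circuit only to evaluate $G$ over a ring of truncated power series. Evaluation over polynomials, as in \cite{zhang}, and interpolation from numerical values are of the same kind.

\begin{definition}
A \emph{call} consists of a finite-dimensional commutative real algebra $\cA$ with unit and a point $\xi\in\cA^n$. It returns $G(\xi)$ and costs $\dim\cA$. A \emph{black-box algorithm} for a query $w$ is a deterministic procedure that makes calls adaptively and outputs $w(G)$, for every $G\in\cP_D^{\otimes n}$ with nonnegative real coefficients. Its cost is the worst-case total cost of its calls.
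\end{definition}

The distribution may be unnormalized here. The promise $G(1,\dots,1)=1$ can lower the optimal cost by at most one, since one numerical call reveals the normalizing constant.

\begin{theorem}\label{thm:blackbox}
For every query $w$, the least cost of a black-box algorithm is
\[
 \kappa(w)=R(w)\Big(1+\sum_{i=1}^n\frac{\delta_i}{r_i}\Big).
\]
\end{theorem}

\begin{proof}
Write $R=R(w)$. We use the notation of Lemma~\ref{lem:rec}, with an index $i$ for the $i$th entry.

\medskip\noindent\textbf{Upper bound.}
We extend the decomposition of \citet{ballico} for powers of $x^2y$. If $\delta_i=0$, let $\lambda_i(\tau)=w_i$ for all $\tau$. If $\delta_i>0$, let
\[
 \lambda_i(\tau)=w_i^\circ+\sum_{j=1}^{\delta_i}\frac{c_{i,j}\,p_i(\xi_{i,j})}{p_i(\xi_{i,j})+\tau q_i(\xi_{i,j})}\,\ev_{\xi_{i,j}} .
\]
Then $\lambda_i(0)=w_i$ and $\lambda_i(\infty)=w_i^\circ$. For $g\in\cP_{D-r_i}$ we have
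\[
 \lambda_i(\tau)\big((p_i+\tau q_i)g\big)=w_i^\circ(p_ig)+\sum_j c_{i,j}\,p_i(\xi_{i,j})\,g(\xi_{i,j})=w_i(p_ig)=0 .
\]
Since $\deg p_i<r_i=\deg q_i$, the recurrence $p_i+\tau q_i$ is proper for $\tau\ne0$. So in both cases, $\lambda_i(\tau)$ factors through a quotient of $\Q[z]$ of dimension $r_i$ at $\tau=\infty$ and at every rational $\tau\ne0$ where no denominator vanishes.

The denominators vanish at the nonzero numbers $\tau_{i,j}=-p_i(\xi_{i,j})/q_i(\xi_{i,j})$. Multiply the $q_i$ by suitable nonzero constants, so that $\tau_{i,j}\ne\tau_{i',j'}$ whenever $i\ne i'$. Then $\Lambda(\tau)=\bigotimes_i\lambda_i(\tau)$ has only simple poles and is finite at infinity. Its partial fraction expansion expresses $w=\Lambda(0)$ as a linear combination of $\Lambda(\infty)$ and the forms
\[
 \lambda_1(\tau_{i,j})\otimes\dots\otimes\lambda_{i-1}(\tau_{i,j})\otimes\ev_{\xi_{i,j}}\otimes\lambda_{i+1}(\tau_{i,j})\otimes\dots\otimes\lambda_n(\tau_{i,j}).
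\]
Each of these is obtained from one call, over the tensor product of the quotient algebras. The call for $\Lambda(\infty)$ costs $R$, and the call for $(i,j)$ costs $R/r_i$. The total is $\kappa(w)$.

\medskip\noindent\textbf{Lower bound.}
Run the algorithm on the polynomial $U\in\cP_D^{\otimes n}$ whose coefficients all equal one. Let $\cA$ be the direct product of the algebras in its calls, and let $\xi\in\cA^n$ collect the points. Suppose that $F\in\cP_D^{\otimes n}$ has real coefficients and $F(\xi)=0$. For small $\varepsilon>0$, the input $U+\varepsilon F$ is valid and produces the same answers, so $w(F)=0$. Hence there is a linear form $\ell$ on $\cA$ with $\ell(F(\xi))=w(F)$ for all $F\in\cP_D^{\otimes n}$.

The bilinear form $H(f,g)=\ell(f(\xi)g(\xi))$ on all polynomials has rank at most $\dim\cA$. It equals $w(fg)$ whenever $fg\in\cP_D^{\otimes n}$, and we know nothing about its other values. We exhibit a block triangular submatrix in which all unknown values lie below the diagonal blocks.

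Put $C_i=\cP_{r_i-1}$. For $1\le i\le n$ and $0\le j<\delta_i$, define row and column spaces
\begin{align*}
 E_{i,j}&=B_1\otimes\dots\otimes B_{i-1}\otimes\langle p_iz^{j}\rangle\otimes C_{i+1}\otimes\dots\otimes C_n,\\
 F_{i,j}&=C_1\otimes\dots\otimes C_{i-1}\otimes\langle z^{d-r_i-j}\rangle\otimes B_{i+1}\otimes\dots\otimes B_n .
\end{align*}
Add the spaces $E_{n+1,0}=\bigotimes_kB_k$ and $F_{n+1,0}=\bigotimes_kC_k$, and order the indices lexicographically. By Lemma~\ref{lem:rec}, the $k$th factor of each of these spaces lies in $\cP_{d-r_k}$. Note also that $C_k\cdot\cP_{d-r_k}\subseteq\cP_D$. Consider the block $E_{i,j}\times F_{i',j'}$ with $(i,j)\le(i',j')$.

\begin{itemize}
\item Let $i<i'$. For $k<i'$ the $k$th column factor is $C_k$, and for $k\ge i'$ the $k$th row factor is $C_k$. So $H(f,g)=w(fg)$ on this block. The $i$th coordinate contributes $w_i(p_iz^jh)$ with $h\in C_i$. This vanishes because $j+r_i-1\le D-r_i$. The block is zero.
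\item Let $i=i'\le n$. Every coordinate $k\ne i$ pairs $B_k$ with $C_k$, and this pairing is nondegenerate. The product in coordinate $i$ is $p_iz^{d-r_i+j-j'}$, which lies in $\cP_D$ because $\deg p_i<r_i$. Its value under $w_i$ is zero if $j<j'$ and nonzero if $j=j'$. So the block is zero in the first case, and nonsingular of size $R/r_i$ in the second.
\item The block with $i=i'=n+1$ is nonsingular of size $R$.
\end{itemize}
Therefore $\dim\cA\ge\operatorname{rank}H\ge R+\sum_i\delta_iR/r_i=\kappa(w)$.
\end{proof}

\begin{example}
A variable that is summed out has rank one and defect zero. By Example~\ref{ex:rank} and Lemma~\ref{lem:rec}, the evidence $X=a$ has defect $\max(0,2a-D)$. So a binary marginal with $k$ observed ones costs exactly $k+1$. A ternary marginal with $j$ observed ones and $k$ observed twos costs exactly $2^j(2k+1)$. For every $d$, the likelihood of $(\lfloor D/2\rfloor,\dots,\lfloor D/2\rfloor)$ costs exactly $\lceil d/2\rceil^n$.
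\end{example}

\section{Lower bounds for algorithms that inspect the circuit}\label{sec:whitebox}

In this section we may ignore the signs of the coefficients. Suppose that a circuit computes some $F\in\cP_D^{\otimes n}$. Replace its constants and weights by their absolute values, evaluate it at $(1,\dots,1)$, and add one. The result $K$ exceeds every coefficient of $F$ in absolute value. Let $U=\prod_i(1+z_i+\dots+z_i^D)$. After normalization, $F+KU$ is a generating polynomial, and its value under a query $w$ determines $w(F)$.

\begin{theorem}\label{thm:formula}
Let $0<\varepsilon<1$. Suppose that likelihoods of PGCs, with $d$ part of the input, can be computed in time $d^{(1-\varepsilon)n}$ times a polynomial in the input length. Then the satisfying assignments of a Boolean formula with $k$ variables and $L\geq k$ leaves can be counted in time $2^{(1-\varepsilon/2)k}\poly(L)$.
\end{theorem}

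\begin{proof}
Let $b=\lceil(2/\varepsilon)\log_2(2L)\rceil$, $T=2^b$ and $n=\lceil k/b\rceil$. Add dummy variables and split the variables into $n$ blocks of $b$ bits. Arithmetizing the formula gives a polynomial of total degree at most $L$. Replace the $j$th variable of block $i$ by the polynomial in $z_i$ of degree less than $T$ that maps each $\xi\in\{0,\dots,T-1\}$ to its $j$th bit. The resulting $F$ has individual degrees at most $a=L(T-1)$. Its sum over $\{0,\dots,T-1\}^n$ is $2^{nb-k}$ times the desired count.

Let $q(z)=\sum_{j=0}^a\big(\sum_{\xi=0}^{T-1}\xi^j\big)z^{a-j}$. For $f\in\cP_a$, the coefficient of $z^a$ in $qf$ is $\sum_\xi f(\xi)$. So the sum we want is the coefficient of $\prod_iz_i^a$ in $F\prod_iq(z_i)$. This is a likelihood query of length $\poly(L)$, with
\[
 d=2a+1\le2LT\le2^{(1+\varepsilon/2)b}.
\]
Finally, $d^{(1-\varepsilon)n}\le2^{(1-\varepsilon/2)(k+b)}$ and $2^b=\poly(L)$.
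\end{proof}

Since $R(w)\le d^n$, the same conclusion follows if $R(w)$ can be replaced by $R(w)^{1-\varepsilon}$ in Theorem~\ref{thm:alg}. By \citet{williams}, such an algorithm for formulas would imply that $\mathsf{NEXP}$ does not have Boolean formulas of polynomial size.

We now compare individual queries. We say that a query $v$ \emph{reduces} to a query $w$ if the following can be done in polynomial time. Given $v$, $w$ and a circuit for a polynomial $G$ in the domain of $v$, construct a circuit for a polynomial $F$ in the domain of $w$ with $w(F)=v(G)$.

\begin{lemma}\label{lem:hessian}
If the evidence $w$ has rank at least two, then there is $\gamma\in\{0,\dots,2D\}$ such that the form $(f,g)\mapsto w\big(fg(1+\gamma z)^{D-2}\big)$ is nondegenerate on $\cP_1$.
\end{lemma}

\begin{proof}
Up to a nonzero constant, its determinant is the Hessian of the binary form $w((\alpha+\gamma z)^D)$ in $\alpha,\gamma$, evaluated at $\alpha=1$. The Hessian of a binary form vanishes identically only if the form is a power of a complex linear form \cite{olver}. In that case \eqref{eq:hankel} would have rank one. So the determinant is a nonzero polynomial in $\gamma$ of degree at most $2D-4$.
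\end{proof}

\begin{theorem}\label{thm:complete}
Fix $d\ge3$. Every query $v$ on $n$ variables with $d$ categories reduces to every query $w$ with $d$ categories that has at least $(d-2)n$ entries of rank at least two.
\end{theorem}

\begin{proof}
Form $n$ disjoint groups, each of $D-1$ variables whose evidence has rank at least two. For every remaining variable $z_k$, choose $a$ with $w_k(a)\ne0$ and multiply the final polynomial by $z_k^a/w_k(a)$. We can then ignore these variables.

Fix one group, and let $\omega$ be the tensor product of its evidence. For multilinear polynomials $g,h$ in its variables, define
\[
 \Phi(g,h)=\big(\omega(g^ah^{D-a})\big)_{0\le a\le D}.
\]
We claim that the Jacobian of $\Phi$ has rank $d$ at some point.

Consider one variable $z_k$ of the group. Let $h_k=1+\gamma z_k$ with $\gamma$ from Lemma~\ref{lem:hessian}, and let $g_k=h_k+\eta z_k$. For $0\le b<D$, let $V_{k,b}$ be the form $f\mapsto w_k(fg_k^bh_k^{D-1-b})$ on $\cP_1$. Then
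\[
 V_{k,b}=V+b\eta V'+O(\eta^2),\qquad V(f)=w_k(fh_k^{D-1}),\quad V'(f)=w_k(fz_kh_k^{D-2}).
\]
By the lemma, $V$ and $V'$ are independent. So for small $\eta\ne0$, the forms $V_{k,0},\dots,V_{k,D-1}$ are pairwise independent. It follows that the $D$ tensors $\bigotimes_kV_{k,b}$ are independent: to isolate one index $b$, use each of the $D-1$ factors to annihilate one other index.

Take $g=\prod_kg_k$ and $h=\prod_kh_k$. We have shown that the $D$ numbers $\omega(fg^bh^{D-1-b})$ can be prescribed arbitrarily by choosing a multilinear $f$. The derivative of $\Phi$ in the direction $(f,0)$ has coordinate $0$ equal to zero, and coordinate $a\ge1$ equal to $a\,\omega(fg^{a-1}h^{D-a})$. The derivative in the direction $(0,f)$ has coordinate $0$ equal to $D\,\omega(fh^{D-1})$. These derivatives span $\Q^d$, which proves the claim. Since $d$ is fixed, a point of full rank can be found on an integer grid of constant size.

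Apply Lemma~\ref{lem:lift} to the $i$th group with $x=v_i$. We obtain multilinear polynomials $g^{(i)},h^{(i)}$ with coefficients in $\Q[t]$ and
\[
 \Phi\big(g^{(i)},h^{(i)}\big)\equiv b_i+tv_i\pmod{t^{n+1}}
\]
for a constant vector $b_i$. The numbers have polynomial length: unrolling the recursion writes a coefficient of $t^j$ as a sum of $2^{O(j)}$ products of $O(j)$ numbers, all taken from a fixed list.

Let $\hat G(x,y)=\big(\prod_iy_i^D\big)\,G(x_1/y_1,\dots,x_n/y_n)$. This polynomial is the coefficient of $\sigma^{nD}$ in $\hat G(\sigma x,\mathbf 1+\sigma y)$. Expanding each $1/(1+\sigma y_i)$ as a power series therefore gives a division-free circuit for it, of polynomial size and formal degree. Let $F$ be the coefficient of $t^n$ after substituting $x_i=g^{(i)}$ and $y_i=h^{(i)}$ in $\hat G$. Then $F$ has individual degrees at most $D$. Moreover, $w(F)$ is the coefficient of $t^n$ in $N_G(b_1+tv_1,\dots,b_n+tv_n)$, which is $v(G)$.
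\end{proof}

For $d=3$ the reduction preserves the number of variables. So $\Pr[X_1=1,\dots,X_n=1]$ is a hardest query on $n$ ternary variables. The next statement allows $d$ to be part of the input.

\begin{corollary}\label{cor:every}
Every ternary query on $n$ variables reduces to every query $w$ with $R(w)\ge8^n$.
\end{corollary}

\begin{proof}
We let the $i$th variable of $w$ simulate $m_i$ ternary variables with evidence of rank two. If $r_i=1$, put $m_i=0$ and discard the variable as in the previous proof. If $r_i=2$, put $m_i=1$ and multiply by $(1+\gamma z_i)^{D-2}$. By Lemma~\ref{lem:hessian}, the induced form on $\cP_2$ has rank two.

If $r_i\ge3$, put $m_i=\lfloor\log_3r_i\rfloor$. The substitution $u_j\mapsto z_i^{3^{j-1}}$, $1\le j\le m_i$, embeds $\cP_2^{\otimes m_i}$ in $\cP_{r_i-1}$. By Lemma~\ref{lem:rec}(a), every linear form on $\cP_{r_i-1}$ equals $f\mapsto w_i(qf)$ for some $q\in\cP_{d-r_i}$. Multiply by the $q$ that extracts the coefficient of $u_1\cdots u_{m_i}$.

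In all cases $r_i\le8^{m_i}$, so $\sum_im_i\ge n$. Now apply Theorem~\ref{thm:complete} with $d=3$.
\end{proof}

\begin{remark}
Ternary queries on $n$ variables include problems on dense $n\times n$ matrices. Let $A$ be an integer matrix and $f=\det(I-\operatorname{diag}(z)A)$. By MacMahon's master theorem, $\per A$ is the coefficient of $z_1\cdots z_n$ in $1/f$. Since $f^3\equiv1$ modulo $(3,z_1^2,\dots,z_n^2)$, the same coefficient of $f^2\in\cP_2^{\otimes n}$ is congruent to $\per A$ modulo $3$. This congruence is known; compare \cite{kogan}. By Corollary~\ref{cor:every}, every query of rank $R$ is thus as hard as the permanent modulo $3$ of a matrix with $\lfloor\frac13\log_2R\rfloor$ rows. In particular, marginalizing ternary PGCs in time $2^{o(n)}$ times a polynomial would compute permanents modulo $3$ in time $2^{o(n)}$. We know of no such algorithm, although the permanent can now be computed in time $(2-\varepsilon)^n$ \cite{curticapean}.
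\end{remark}

\end{document}
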